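\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp growth conditions for the cp type of surfaces of class $\cS$}
\author{Claude}
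\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a meromorphic function of class $\cS$ must grow before its circle packing (cp) type can differ from its conformal type. In the plane, finite lower order implies cp parabolicity, and no weaker bound on the Nevanlinna characteristic does. In the disk we find the exact condition on a regular majorant that implies cp hyperbolicity. In particular, there is a hyperbolic surface without asymptotic values that is cp parabolic.
\end{abstract}

\maketitle

\section{Introduction and the growth problem for cp types}
Let $X$ be the plane $\C$ or the unit disk $\D$, and let $h: X \to \overline{\C}$ be a nonconstant meromorphic function. One calls $(X,h)$ a \emph{Riemann surface of class $\cS$} when $h$ is a covering map over the complement of finitely many \emph{base points}. Its conformal type is parabolic if $X=\C$ and hyperbolic if $X=\D$. Following Oh \cite{Oh1}, we assume throughout that $h$ has \emph{no asymptotic values}. If three base points suffice, $h$ is called a \emph{Belyi function}.

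Take a triangulation $\T_0$ of the sphere that has the base points among its vertices and whose pull-back $\T = h^{-1}(\T_0)$ is a disk triangulation. By a theorem of He and Schramm \cite{HS1}, $\T$ is the nerve of a circle packing that fills exactly one of $\C$ and $\D$. The surface is called \emph{cp parabolic} in the first case and \emph{cp hyperbolic} in the second. This definition is due to Oh, who proved that it does not depend on $\T_0$ \cite[Proposition 1]{Oh1}.

Oh observed, using Doyle's criterion \cite{Do}, that the two types agree when the local degree of $h$ is bounded. The main theorem of \cite{Oh1} says that there is a parabolic surface which is cp hyperbolic. For the opposite disagreement, \cite{Oh1} refers to the surface of Geyer and Merenkov \cite{GM}, which has asymptotic values and so requires an extended definition. There are also criteria for the cp type in terms of the combinatorial growth or curvature of a triangulation \cite{HS2, Wo, Oh2}.

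Our purpose is to find the growth of the Nevanlinna characteristic $T(r,h)$ at which the two types begin to disagree. In the plane the threshold is the one familiar from the Denjoy--Carleman--Ahlfors theorem.

\begin{theorem}\label{plane}
\begin{enumerate}[(a)]
\item If $(\C,h)$ is of class $\cS$ and $h$ has finite lower order, that is,
\[
\liminf_{r\to\infty} \frac{\log T(r,h)}{\log r} < \infty,
\]
then $(\C,h)$ is cp parabolic.
\item For every function $\varphi$ with $\varphi(r)\to\infty$ as $r \to \infty$, there is a Belyi function $h$ on $\C$ such that $(\C,h)$ is cp hyperbolic and $T(r,h)\leq r^{\varphi(r)}$ for all large $r$.
\end{enumerate}
\end{theorem}

Thus Oh's phenomenon occurs with arbitrarily slow growth of infinite order, and never with finite lower order.

The threshold in the disk is more delicate. By a \emph{majorant} we mean a positive nondecreasing function $k$ on $[0,1)$ such that $k(r)\geq \log\frac{1}{1-r}$ near $1$. We call it \emph{regular} if $(1-r)k(r)$ is nonincreasing near $1$. Define radii $t_n$ and numbers $S_n$ by
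\[
t_0=0,\qquad \frac{1}{1-t_{n+1}}=\exp\frac{1}{1-t_n},\qquad
S_n=\int_{t_n}^{t_{n+1}}\sqrt{\frac{k(r)}{1-r}}\,dr .
\]

\begin{theorem}\label{disk}
Let $k$ be a majorant.
\begin{enumerate}[(a)]
\item Suppose that $\sum S_n<\infty$, or that $k$ is regular and $\sum S_n^2<\infty$. Then every surface $(\D,h)$ of class $\cS$ with $\log^+ T(r,h)=O(k(r))$ is cp hyperbolic.
\item If $\sum S_n^2=\infty$, there is a Belyi function $h$ on $\D$ such that $(\D,h)$ is cp parabolic and $\log^+ T(r,h)=O(k(r))$.
\end{enumerate}
\end{theorem}

For regular $k$, therefore, the bound $\log^+T=O(k)$ forces cp hyperbolicity \emph{if and only if} $\sum S_n^2<\infty$. For example, the bound
\[
\log^+ T(r,h)=O\left(\frac{1}{1-r}\Big(\log\frac{1}{1-r}\Big)^{-p}\right)
\]
does so exactly when $p>2$. The condition $\sum S_n<\infty$ is the integral condition that Hayman and Korenblum \cite{HK} found in a problem about zeros of analytic functions. Here it is sufficient but not necessary, since $S_n$ may behave like $1/n$. For some irregular majorants the question remains open; see Remark~\ref{gap}.

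To our knowledge, Theorem~\ref{disk}(b) gives the first cp parabolic surface that is hyperbolic and has no asymptotic values. Our method also weakens the hypothesis of bounded local degree.

\begin{proposition}\label{degree}
Let $\nu(z)$ be the local degree of $h$ at $z$. The two types agree if $X=\C$ and $\nu(z)=O((1+|z|)^{\alpha})$ for some $\alpha<1/2$, or if $X=\D$ and $\nu(z)=O((1-|z|)^{-\alpha})$ for some $\alpha<1$.
\end{proposition}

We do not claim that these two exponents are optimal.

The positive results are proved in \S\ref{S:cells} by a length--area argument. Each vertex of $\T$ occupies a cell in $X$, and the characteristic limits how long and thin this cell can be. For the examples we prescribe long thin cells and build a Belyi function around them (\S\ref{S:tubes}). The idea of straightening a triangulation by a quasiconformal map whose dilatation lives on a thin set comes from Bishop's folding method \cite{Bi} and from \cite{BR, BLU}. We need a version with prescribed vertices of high degree and a bound on the growth, and we prove it in full. Treating a large cell as a single point is in the spirit of Schramm's transboundary extremal length \cite{Sc}.

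\section{Vertex Extremal Length and Cell Systems}\label{S:VEL}
Let $G=(V,E)$ be an infinite connected graph with finite vertex degrees. It is \emph{VEL-parabolic} if there is a square-summable $m:V\to[0,\infty)$ whose sum over the vertex set of a path is infinite whenever that set is infinite. Otherwise it is \emph{VEL-hyperbolic}. We use two known facts.
\begin{itemize}
\item A disk triangulation is cp parabolic if and only if it is VEL-parabolic \cite[Theorem 1.2]{HS2}.
\item A refinement of a disk triangulation that puts a bounded number of vertices on each edge has the same VEL type (\cite[Proposition 2]{Oh1}, \cite{Wo}).
\end{itemize}

\begin{definition}
A \emph{cell system} for $G$ in $X$ is a locally finite cover $(C_v : v\in V)$ of $X$ by compact connected sets, such that two different cells intersect if and only if their vertices are neighbors.
\end{definition}

The next lemma is a form of the standard length--area principle.

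\begin{lemma}\label{tests}
Let $(C_v)$ be a cell system for $G$ in $X$.
\begin{enumerate}[(a)]
\item Suppose $f:X\to\mathbb{R}$ is continuous, $f(z)\to\infty$ as $z$ leaves every compact subset of $X$, and $\sum_v\osc(f,C_v)^2<\infty$. Then $G$ is VEL-parabolic.
\item Let $\alpha_v$ be the measure of the set of $\theta\in[0,2\pi)$ for which $C_v$ meets the ray $\{te^{i\theta}:t\geq0\}$. If $\sum_v\alpha_v^2<\infty$, then $G$ is VEL-hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $m(v)=\osc(f,C_v)$. If a path has infinitely many vertices, the union of its cells is connected and not relatively compact in $X$. Hence the intervals $f(C_v)$ along the path cover an unbounded interval, and their lengths $m(v)$ have infinite sum.

(b) Let $m$ be square-summable, and let $V_\theta$ be the set of vertices whose cells meet the ray of angle $\theta$. Then
\[
\int_0^{2\pi}\sum_{v\in V_\theta}m(v)\,d\theta=\sum_v m(v)\alpha_v<\infty .
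\]
So $m$ has finite sum over some $V_\theta$. This set is infinite and connected in $G$, and hence it contains an infinite simple path.
\end{proof}

We fix some notation. The relation $A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. For a simply connected domain $U \subsetneq \C$, put $\Delta_U(z)=\dist(z,\partial U)$, and let $d_U$ be the hyperbolic distance of curvature $-1$. Its density lies between $1/(2\Delta_U)$ and $2/\Delta_U$. We put $\delta(z)=1-|z|$ if $X=\D$, and $\delta(z)=1$ if $X=\C$. In the disk we use
\[
\delta_j=2^{-j},\qquad r_j=1-\delta_j,\qquad \A_j=\{r_j\leq|z|<r_{j+1}\} \qquad (j \geq 0),
\]
and we set $r_j=0$ for $j<0$. The indices $j$ are grouped into blocks
\[
I_n=\{j: J_n\leq j<J_{n+1}\},\qquad J_{n+1}=\lfloor 2^{J_n/4}\rfloor,
\]
where $J_0\geq100$ is a large absolute constant.

\begin{lemma}\label{blocks}
Fix an integer $p$ and put $S_n'=\sum_{j\in I_n}\sqrt{k(r_{j+p})\delta_j}$. For $q=1$ and for $q=2$, the series $\sum S_n^q$ converges if and only if $\sum (S_n')^q$ does.
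\end{lemma}

\begin{proof}
Since $k$ is monotone, $\sqrt{k(r_{j+p})\delta_j}$ lies, up to constant factors, between the integrals of $\sqrt{k(r)/(1-r)}$ over $[r_{j+p-1},r_{j+p}]$ and over $[r_{j+p},r_{j+p+1}]$. In the variable $x=\log\frac1{1-r}$, the points $t_n$ satisfy $x_{n+1}=\exp x_n$. The points $r_{J_n+p}$, and likewise the points $r_{J_n+p-1}$, satisfy $x'_{n+1}\leq\exp x'_n\leq x'_{n+2}$ for large $n$. So each interval of either partition meets a bounded number of intervals of the other, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{plane}(a), \ref{disk}(a) and Proposition \ref{degree}}\label{S:cells}
In this section constants may depend on $h$, $\T_0$ and $k$. Choose a simplicial triangulation $\T_0$ in which no two base points are neighbors. Then $\T=h^{-1}(\T_0)$ is a disk triangulation. For a vertex $a$ of $\T_0$, let $U_a$ be its open star, and let $C_a\subset U_a$ be its closed star in the barycentric subdivision. For a vertex $v\in h^{-1}(a)$, let $U_v$ and $C_v$ be the components of $h^{-1}(U_a)$ and $h^{-1}(C_a)$ that contain $v$. Then $(C_v)$ is a cell system for $\T$. The sets $U_v$ form a locally finite family, and no point lies in more than three of them. From now on we ignore the finitely many $v$ for which $U_v$ meets $\{|z|\leq1/2\}$.

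Let $\phi_a:U_a\to\D$ be conformal with $\phi_a(a)=0$. There is a conformal map $\psi_v:\D\to U_v$ such that
\[
\phi_a\circ h\circ\psi_v(w)=w^{\nu},\qquad \nu=\nu(v).
\]
Put $u_v=-\log|\phi_a\circ h|$ on $U_v$ and $u_v=0$ elsewhere. This function is continuous and subharmonic in $X\setminus\{v\}$. Moreover $u_v\geq c_0$ on $C_v$, where $c_0>0$ is independent of $v$.

A \emph{radius} of $C_v$ is an arc $\psi_v([0,w])$ with $\psi_v(w)\in C_v$. It is a hyperbolic geodesic of $U_v$. If it is parametrized by $s=u_v \geq c_0$, its hyperbolic length element is
\begin{equation}\label{element}
\frac{ds}{\nu\sinh(s/\nu)}\leq\frac{ds}{s},
\end{equation}
and its total length is at most $\log\nu+C$. Let $L(r)$ be the supremum of the hyperbolic length of $\gamma\cap\{|z|\leq r\}$ in $U_v$, taken over all $v$ and all radii $\gamma$ of $C_v$.

\begin{lemma}\label{length}
If $1/2\leq r<r'$ and $r'\in X$, then
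\[
L(r)\lesssim 1+\log^+T(r',h)+\log\frac{r'}{r'-r}.
\]
\end{lemma}

\begin{proof}
Put $r''=(r+r')/2$, $a=h(v)$ and $B=(T(r',h)+C)\,r'/(r'-r)$. We use the first main theorem, with the usual notation \cite{Ha}. If $|v|\leq r''$, then
\[
\nu\log(r'/r'')\leq N(r',a)-N(r'',a)\leq T(r',h)+C .
\]
So $\nu\lesssim B$, and every radius of $C_v$ has length at most $\log B+C$.

If $|v|>r''$, then $u_v$ is subharmonic near $\{|z|\leq r''\}$. Its mean over the circle $|z|=r''$ is at most $m(r'',a)+C\leq T(r',h)+C$. The Poisson formula gives $u_v\lesssim B$ on $\{|z|\leq r\}$. By \eqref{element}, the part of a radius in this disk has length at most $\log B+C$.
\end{proof}

\begin{lemma}\label{lengtharea}
Let $\A\subset X \cap \{|z|\leq r\}$ be an annulus centered at $0$. Let $\A^*$ be the union of the disks with centers $z\in\A$ and radii $\frac14\min\{|z|,\dist(z,\partial X)\}$. For any choice of radii $\gamma_v$ of the cells $C_v$,
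\[
\sum_v\left(\int_{\gamma_v\cap\A}\frac{|dz|}{|z|}\right)^2\lesssim L(r)\iint_{\A^*}\frac{dx\,dy}{|z|^2}.
\]
\end{lemma}

\begin{proof}
Fix $v$, write $\Delta=\Delta_{U_v}$, and let $d\ell$ be hyperbolic length in $U_v$. We have $\Delta(z)\leq\min\{|z|,\dist(z,\partial X)\}$ and $|dz|\leq2\Delta\,d\ell$. By the Cauchy--Schwarz inequality, the term of index $v$ is at most
\[
4L(r)\int_{\gamma_v\cap\A}\frac{\Delta(z)^2}{|z|^2}\,d\ell
\lesssim L(r)\int_{\gamma_v\cap\A}\iint_{|\zeta-z|<\Delta(z)/4}\frac{d\area(\zeta)}{|\zeta|^2}\,d\ell(z).
\]
If $|\zeta-z|<\Delta(z)/4$, then $\zeta\in U_v\cap\A^*$ and $d_{U_v}(z,\zeta)\leq1$. Since $\gamma_v$ is a geodesic, the points $z$ that correspond to a given $\zeta$ form a set of length at most $2$. So the term is $\lesssim L(r)\iint_{U_v\cap\A^*}|\zeta|^{-2}$. Now sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}(a)]
Lemma~\ref{length}, with $r'=2r$, gives a sequence $R_n\to\infty$ such that $L(R_n)\lesssim\log R_n$. Let $f_n$ be the function $2\log|z|/\log R_n-1$, truncated to the range $[0,1]$. It varies only in the annulus $\A=\{\sqrt{R_n}\leq|z|\leq R_n\}$. For each $v$, take a radius that ends at a point of $C_v$ where $|f_n-f_n(v)|$ is largest. By Lemma~\ref{lengtharea},
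\[
\sum_v\osc(f_n,C_v)^2\lesssim\frac{L(R_n)\log R_n}{(\log R_n)^2}\lesssim1 .
\]
After passing to a subsequence, no cell meets two of these annuli, and the ignored cells meet none. Then $f=\sum f_n/n$ satisfies the hypotheses of Lemma~\ref{tests}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disk}(a)]
Lemma~\ref{length} gives $L(r_{j+1})\lesssim k(r_{j+2})$. Put $\varepsilon_j=k(r_{j+2})\delta_j$ and $S_n'=\sum_{j\in I_n}\sqrt{\varepsilon_j}$. Let $\gamma_v$ be a radius that ends at a point of $C_v$ farthest from $v$ in the Euclidean metric. Let $l_{v,j}$ be the Euclidean length of $\gamma_v\cap\A_j$. Then $\alpha_v\lesssim\diam C_v\leq2\sum_j l_{v,j}$, so by Lemma~\ref{tests}(b) it is enough to prove that
\begin{equation}\label{goal}
\sum_v\Big(\sum_j l_{v,j}\Big)^2<\infty .
\end{equation}
Lemma~\ref{lengtharea} and the inequality $|dz|\leq2\delta(z)\,d\ell$ give, respectively,
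\begin{equation}\label{two}
\sum_v l_{v,j}^2\lesssim\varepsilon_j\qquad\text{and}\qquad l_{v,j}\lesssim\varepsilon_j .
\end{equation}
If $\sum S_n<\infty$, then $\sum\sqrt{\varepsilon_j}<\infty$ by Lemma~\ref{blocks}, and \eqref{goal} follows from Minkowski's inequality.

Now suppose that $k$ is regular and $\sum S_n^2<\infty$, so that $\sum(S_n')^2<\infty$. For large $j$, the sequence $\varepsilon_j$ is nonincreasing and $[j/2,j]$ meets at most two blocks. Hence $j\sqrt{\varepsilon_j}\lesssim1$, and in particular
\begin{equation}\label{weak}
\varepsilon_j\lesssim1/j .
\end{equation}
Let $V_n$ be the set of $v$ for which the least $j$ with $\gamma_v\cap\A_j\neq\emptyset$ belongs to $I_n$. The sets $V_n$ contain all but finitely many vertices. For $v\in V_n$, split $\sum_j l_{v,j}$ into a head, where $j<J_{n+3}$, and a tail, where $j\geq J_{n+3}$.

By \eqref{two} and Minkowski's inequality, the squares of the heads over $V_n$ have sum $\lesssim(S'_n+S'_{n+1}+S'_{n+2})^2$. This is summable in $n$.

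If the tail of $v\in V_n$ is not zero, then $\gamma_v$ crosses $\A_j$ for $j=J_{n+1}$, and so $l_{v,j}\geq\delta_j/2$. By \eqref{two}, the number of such $v$ is $\lesssim4^{J_{n+1}}$. By \eqref{two} and \eqref{weak}, each tail is
\[
\lesssim\sum_{j\geq J_{n+3}}\varepsilon_j\lesssim\sum_{i\geq n+3}S_i'J_i^{-1/2}\lesssim J_{n+3}^{-1/2}.
\]
Since $\sum_n4^{J_{n+1}}/J_{n+3}<\infty$, this proves \eqref{goal}.
\end{proof}

\begin{remark}\label{gap}
Regularity was used only to obtain \eqref{weak}. So Theorem~\ref{disk} also gives the exact criterion for every majorant with $(1-r)k(r)=O(1/\log\frac1{1-r})$. We do not know the exact criterion among the remaining irregular majorants with $\sum S_n=\infty$ and $\sum S_n^2<\infty$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{degree}]
Let $z$ lie on a radius of $C_v$, so that $d_{U_v}(z,v)\leq\log\nu(v)+C$. If $X=\C$, then $\big|\log|z/v|\big|\leq2d_{U_v}(z,v)$, because $0\notin U_v$. Hence $(1-2\alpha)\log|v|\leq\log|z|+C$. Thus every radius that meets $\{|z|\leq r\}$ has length $\lesssim\log r$ for large $r$, and the proof of Theorem~\ref{plane}(a) applies.

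If $X=\D$, the Schwarz lemma gives $|\log(\delta(z)/\delta(v))|\leq d_{U_v}(z,v)$. Hence $(1-\alpha)\log(1/\delta(v))\leq\log(1/\delta(z))+C$, and so $L(r)\lesssim\log\frac e{1-r}$. The proof of Theorem~\ref{disk}(a) applies with $k(r)=\log\frac e{1-r}$.
\end{proof}

\section{Tubes and Belyi Functions}\label{S:tubes}
From here on, $c$, $C$ and the constants in $\lesssim$ are absolute.

\begin{definition}
Let $Q=\{\zeta=\tau+i\sigma: 0<\tau<\Lambda,\ |\sigma|<1\}$, where $\Lambda\geq4$. A \emph{tube} is a domain $U=\Theta(Q)$, where $\Theta:\overline Q\to X$ is a bi-Lipschitz embedding with the following property. There is a positive function $w(\tau)$, with $\log w$ $1$-Lipschitz, such that almost everywhere all derivatives of $\Theta$ in unit directions have modulus between $w(\tau)/100$ and $100\,w(\tau)$.

Each tube comes with a parameter $\lambda\geq2$. Put
\[
v=\Theta(\Lambda-1),\qquad H=d_U(v,\Theta(1))+\lambda.
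\]
The \emph{front} of $U$ is the curve $\{z: d_U(v,z)=H\}$, and the \emph{rim} of $U$ is the set $\{z: d_U(v,z)\geq H-1\}$.
\end{definition}

By comparing the lengths of paths to the boundary, we get
\begin{equation}\label{scale}
\Delta_U(\Theta(\zeta))\asymp w(\tau)\Delta_Q(\zeta).
\end{equation}

\begin{lemma}\label{tube}
If $\Theta(\zeta)$ is in the rim, then $\Delta_Q(\zeta)\leq Ce^{-c(\tau+\lambda)}$. If $\Theta(\zeta)$ is on the front, then $\Delta_Q(\zeta)\geq e^{-C(\tau+\lambda)}$.
\end{lemma}

\begin{proof}
By \eqref{scale}, $\Theta$ is uniformly bi-Lipschitz from the metric $|d\zeta|/\Delta_Q$ to $d_U$. Let $\zeta^*$ be the point of the axis $[1,\Lambda-1]$ nearest to $\zeta$, and consider the path $[\Lambda-1,\zeta^*]\cup[\zeta^*,\zeta]$. On the first segment $\Delta_Q=1$. On the second, $\Delta_Q(\zeta^*+t(\zeta-\zeta^*))\asymp1-t+\Delta_Q(\zeta)$. The distance between any two points in the metric $|d\zeta|/\Delta_Q$ is at least the difference of their real parts, and at least the difference of their values of $\log\Delta_Q$. Hence the path is a quasigeodesic with absolute constants, and so is its image in $(U,d_U)$.

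Put $z=\Theta(\zeta)$, $z^*=\Theta(\zeta^*)$ and $z_1=\Theta(1)$. In the hyperbolic plane, a quasigeodesic lies within bounded distance of the geodesic with the same endpoints \cite[Theorem III.H.1.7]{BH}. So the geodesics from $v$ to $z$ and from $v$ to $z_1$ both pass within bounded distance of $z^*$. It follows that
\[
d_U(v,z)-H=d_U(z^*,z)-d_U(z^*,z_1)-\lambda+O(1).
\]
Both assertions follow, because $1+d_U(z^*,z)\asymp1+\log(1/\Delta_Q(\zeta))$ and $1+d_U(z^*,z_1)\asymp1+\tau$.
\end{proof}

We call a locally finite family $\U$ of disjoint tubes in $X$ \emph{admissible} if
\begin{equation}\label{adm}
\Delta_U(z)\leq\delta(z)^6\qquad\text{on the rim of each }U\in\U,
\end{equation}
and if, in the case $X=\D$, each $\partial U$ has length at most $100$ and at most $2^{j+1}$ tubes meet $\{|z|\leq r_j\}$. In that case, for each fixed $C$,
\begin{equation}\label{thin}
\area\Big\{z\in\A_j:\dist\Big(z,\partial\A_j\cup\bigcup_{U\in\U}\partial U\Big)\leq C\delta_j^6\Big\}\lesssim\delta_j^5 .
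\end{equation}
Let $\eta(r)$ be the infimum of $\delta(r)^6$ and of the numbers $\Delta_U(p)$, where $U\in\U$, $p$ is on the front of $U$, and $|p|\leq r$.

\begin{proposition}\label{realize}
Let $\U$ be a nonempty admissible family. There are a disk triangulation $\T$, a cell system $(C_v)$ for $\T$ in $X$, and a Belyi function $h$ on $X$ with the following properties.
\begin{enumerate}[(i)]
\item $(X,h)$ is cp parabolic if and only if $\T$ is VEL-parabolic.
\item Each $U\in\U$ contains one \emph{large} cell $P_U$, and every point of $U$ outside the interior of $P_U$ is in the rim. All other cells are called \emph{small}. The small cells have disjoint interiors, do not meet the interiors of the large cells, and satisfy
\[
(\diam C_v)^2\lesssim\area C_v,\qquad \diam C_v\leq\delta(z)^6/10\quad(z\in C_v).
\]
\item Put $r^*=r^C$ if $X=\C$, and $r^*=1-(1-r)/C$ if $X=\D$. As $r\to\infty$ or $r\to1$, respectively,
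\[
\log^+T(r,h)\leq3\log(1+r^*)+2\log\frac1{\eta(r^*)}+O(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: polygons.} Let $\kappa=1/1000$, and let $A$ be a large absolute constant. For $U\in\U$, let $\psi:\D\to U$ be conformal with $\psi(0)=v$. The front is $\psi(\{|w|=\rho\})$ for some $\rho>1/2$. Put
\[
D=\Big\lceil\frac A{1-\rho}\Big\rceil,\qquad\Psi(\omega)=\psi(\rho e^{6\omega/D}),\qquad\omega_l=\frac{i\pi l}3,\qquad p_l=\Psi(\omega_l).
\]
The map $\Psi$ is injective modulo its period $i\pi D/3$, and it is univalent in $\{|\omega-\omega_l|<A/6\}$. By Koebe's theorems, $|\Psi'(\omega_l)|\asymp\Delta_U(p_l)/A$. Moreover, on any fixed disk about $\omega_l$, the map $(\Psi-p_l)/\Psi'(\omega_l)$ tends to $\omega-\omega_l$ in $C^1$, uniformly as $A\to\infty$. So we can fix $A$ such that the following hold.
\begin{itemize}
\item The points $p_l$ are the vertices of a simple polygon
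\[
P_U=\{v\}\cup\Psi(\{\re\omega\leq\chi_1(\im\omega)\})\subset U,\qquad|\chi_1|,|\chi_1'|\leq1/100 .
\]
\item The closed disk with diameter $[p_l,p_{l+1}]$ contains no other vertex of $P_U$. All other vertices are at distance $\gtrsim\Delta_U(p_l)$ from $p_l$.
\item The set $\Psi(\{|\omega-\omega_l|\leq C_1+3\})$ lies within distance $\kappa\Delta_U(p_l)/10$ of $p_l$. Here $C_1\geq1$ is the absolute constant of Step~5.
\item The points $\Psi(\omega)$ with $\re\omega\geq-1$ are in the rim.
\end{itemize}

\emph{Step 2: the triangulation.} Let $\cN_1$ be the set of vertices of all these polygons. For $p\in\cN_1\cap U$ write $\Delta(p)=\Delta_U(p)$. This is the distance from $p$ to the complement of the union of the tubes, so $\Delta$ is $1$-Lipschitz on $\cN_1$. Define
\[
s(z)=\kappa\min\Big\{\delta(z)^6,\ \inf_{p\in\cN_1}\big(\Delta(p)+|z-p|\big)\Big\}.
\]
This function is positive and $6\kappa$-Lipschitz on $X$. By \eqref{adm}, $s(p)=\kappa\Delta(p)$ for $p\in\cN_1$.

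If $X=\C$, put $\cN_2=\emptyset$. If $X=\D$, take for each $j$ an equilateral lattice of side $e_j=\kappa\delta_{j+1}^6/10$. Let $\cN_2$ consist, for all $j$, of the points of this lattice that lie in $\A_j$ at distance at least $\delta_j^6$ from $\cN_1\cup\partial\A_j$. At such points $10e_j\leq s\leq640e_j$. Enlarge $\cN_1\cup\cN_2$ to a set $\cN\subset X$ that is maximal under the condition that each added point $x$ satisfies $|x-y|\geq\min\{s(x),s(y)\}$ for all other $y\in\cN$.

Distinct points $x,y\in\cN$ satisfy $|x-y|\gtrsim s(x)$, and every $z\in X$ is within distance $s(z)$ of $\cN$. Consider an open disk that misses $\cN$ and has $z\in X$ in its closure. Its radius is less than $2s(z)$. Otherwise it would contain a disk of radius $2s(z)$ whose center $z'$ satisfies $|z-z'|\leq2s(z)$, and this is impossible because $z'\in X$ and $s(z')<2s(z)$.

It follows that the Delaunay polygons of $\cN$, which are the polygons inscribed in such empty disks, tile $X$ in a locally finite way. Cut them into triangles by diagonals. For each point $z$ of a triangle, the circumradius is less than $2s(z)$ and the sides are $\gtrsim s(z)$. So the angles are bounded below.

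The closed disk whose diameter is a side of $P_U$ contains no further point of $\cN$. Hence that side is an edge of the triangulation. Similarly, a triangle of the $j$th lattice with all its vertices in $\cN_2\cap\A_j$ has no further point of $\cN$ in its closed circumdisk. Hence it is a face.

Now delete everything inside each $P_U$, and join a single new vertex $v$ to the $D$ vertices of $P_U$. This is the triangulation $\T$. We call the triangles outside the polygons \emph{ordinary}. The cell of the new vertex is $P_U$. The cell of any other vertex is the union of the pieces containing it in the barycentric subdivisions of the ordinary triangles. These sets form a cell system, and (ii) holds.

\emph{Step 3: the function.} Glue unit equilateral triangles according to $\T$ to obtain a Riemann surface $\E$. Divide each triangle into six by its medians. Map each of the six pieces conformally onto a half-plane, sending vertices of $\T$ to $\infty$, midpoints of edges to $1$, and centers to $0$. By reflection, this defines a Belyi function $\beta$ on $\E$. If $\T_0$ subdivides the two half-planes, then $\beta^{-1}(\T_0)$ refines $\T$ and has a bounded number of vertices on each edge of $\T$. So the cp type of $(\E,\beta)$ is the VEL type of $\T$.

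We define a homeomorphism $F:X\to\E$. On ordinary triangles it is affine. The star in $\E$ of the new vertex of $P_U$ is parametrized conformally by $e^\omega$, where $\re\omega\leq\chi_2(\im\omega)$ and $\omega$ is taken modulo $i\pi D/3$. Here $e^{\chi_2(\theta)+i\theta}$ traces the regular hexagon with vertices $e^{\omega_l}$. Thus $\chi_2$ is Lipschitz and $-1/6<\chi_2\leq0$.

In the coordinates $\omega$ on $P_U$ and on the star, let $F$ be the identity for $\re\omega\leq-1$. The remaining collars are cut by the lines $\im\omega=\pi l/3$ into quadrilaterals, which are uniformly bi-Lipschitz images of a square. On three sides of each quadrilateral let $F$ be the identity. On the fourth side $F$ is already defined, and it is uniformly bi-Lipschitz there. Linear interpolation in the square gives a uniformly bi-Lipschitz extension to the quadrilateral.

Thus $F$ is $K$-quasiconformal with $K$ absolute. In particular $\E$ has the same conformal type as $X$. Choose a conformal map $\Pi:\E\to X$ such that $\Phi=\Pi\circ F$ fixes $0$, and put $h=\beta\circ\Pi^{-1}$. Then (i) holds.

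\emph{Step 4: distortion.} We claim that
\begin{equation}\label{distortion}
|\Phi(z)|\leq r\quad\Longrightarrow\quad|z|\leq r^\circ,
\end{equation}
where $r^\circ=r^{K+1}$ if $X=\C$ and $r$ is large, and $r^\circ=1-(1-r)/C$ if $X=\D$. In the plane, this is the H\"older estimate at infinity for $K$-quasiconformal maps.

In the disk we argue as in the Teichm\"uller--Wittich theorem. The map $\Phi$ is conformal on the ordinary lattice triangles, and on the polygons apart from their collars. By Step~2 and \eqref{adm}, its dilatation $K_\Phi$ therefore equals $1$ almost everywhere outside the sets in \eqref{thin}, for a suitable absolute $C$. Extend $\Phi$ to $\C$ by reflection. For $|\zeta|=1$ we obtain
\[
\iint_{|z-\zeta|<1/2}\frac{K_\Phi(z)-1}{|z-\zeta|^2}\,dx\,dy\lesssim\sum_j\delta_j^{-2}\delta_j^5\lesssim1 .
\]
Let $\overline K(t)$ be the mean of $K_\Phi$ over the circle $|z-\zeta|=t$. The image of the annulus $\{\varrho<|z-\zeta|<1/2\}$ has modulus at least
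\[
\int_\varrho^{1/2}\frac{dt}{t\overline K(t)}\geq\int_\varrho^{1/2}\big(1-(\overline K(t)-1)\big)\frac{dt}t\geq\log\frac1\varrho-C;
\]
see \cite[Chap. V, \S6]{LV}. If $|z-\zeta|\leq\varrho$, this image separates $\Phi(z)$ and $\Phi(\zeta)$ from $0$ and $\infty$. By Teichm\"uller's module theorem \cite[Chap. II]{LV}, its modulus is at most $\log\big(16+16/|\Phi(z)-\Phi(\zeta)|\big)$. Taking $\zeta=z/|z|$ and $\varrho=\delta(z)$ gives $\delta(\Phi(z))\lesssim\delta(z)$, which is \eqref{distortion}.

\emph{Step 5: growth.} Let $|a|=1$. The function $\beta$ takes the value $a$ a bounded number of times in each equilateral triangle, and only at distance at least $e^{-C_1}$ from its vertices, where $C_1$ is absolute. By Step~1, a solution of $\beta\circ F=a$ in a triangle of $P_U$ lies within distance $s(p)$ of an endpoint $p$ of the outer side of that triangle. We charge such a solution to the ordinary triangle across that side.

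By \eqref{distortion}, $n(r,a)$ is therefore at most a constant times the number of ordinary triangles contained in $\{|z|\leq r^\circ+\delta(r^\circ)/4\}$. Choose the constant in (iii) so that $r^*\geq r^\circ+\delta(r^\circ)/2$. Then $s\gtrsim\eta(r^*)$ on this disk, and comparing areas gives
\[
n(r,a)\lesssim(1+r^*)^2\eta(r^*)^{-2}.
\]
Cartan's identity $T(r,h)=\frac1{2\pi}\int_0^{2\pi}N(r,e^{i\theta})\,d\theta+\text{const}$ now yields (iii).
\end{proof}

\section{Proof of Theorem~\ref{plane}(b)}
We use sectors whose number doubles, but only very rarely. Let $n_0$ be a large absolute constant. For $n\geq n_0$ choose radii $R_n\geq n$ such that $R_{n+1}\geq3R_n$ and
\[
\varphi(r)\geq4^n\qquad\text{for all }r\geq\log R_n .
\]
Cut the annulus $\{R_n<|z|<R_{n+1}\}$ into $2^n$ equal sectors. These are tubes, with
\[
\Theta(\zeta)=R_n\exp\big(\pi2^{-n}(\zeta+(2l+1)i)\big),\qquad 0\leq l<2^n,
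\]
and $w=\pi2^{-n}|\Theta|$. Give them the parameter $\lambda=2^n\pi^{-1}\log R_n$, so that $\tau+\lambda=2^n\pi^{-1}\log|z|$ at $z=\Theta(\zeta)$. By \eqref{scale} and Lemma~\ref{tube},
\[
\Delta_U(z)\leq C|z|^{1-c2^n}\leq1\quad\text{on the rim},\qquad
\Delta_U(z)\geq|z|^{-C2^n}\quad\text{on the front}.
\]
So the family is admissible. Let $\T$ and $h$ be given by Proposition~\ref{realize}.

Suppose that $r$ is large and $R_n\leq r^*<R_{n+1}$. Then $\eta(r^*)\geq(r^*)^{-C2^n}$ and $r\geq\log R_n$. By (iii),
\[
\log T(r,h)\leq C2^n\log r\leq4^n\log r\leq\varphi(r)\log r .
\]

It remains to check the condition of Lemma~\ref{tests}(b). The large cells contribute at most $\sum_n2^n(2\pi2^{-n})^2<\infty$ to $\sum\alpha_v^2$. By (ii), all but finitely many small cells satisfy $\alpha_v^2\lesssim\iint_{C_v}|z|^{-2}$ and lie, up to a null set, in the union of the rims. By Lemma~\ref{tube}, the preimage in $Q$ of a rim is contained in $\{\Delta_Q\leq Ce^{-c\tau}\}$, which has bounded area. So the integral of $|z|^{-2}$ over a rim in the $n$th annulus is $\lesssim4^{-n}$. The small cells thus contribute a finite amount as well. Hence $\T$ is VEL-hyperbolic, and $(\C,h)$ is cp hyperbolic. \qed

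\section{Proof of Theorem~\ref{disk}(b)}
We surround the origin by many zigzag bands, each made of few tubes. Use the coordinates $z=(1-y)e^{2\pi ix}$, with $x\in\mathbb R/\mathbb Z$, so that $\delta(z)=y$. Let $M\geq8$ be a large absolute constant, and take $J_0$ large in terms of $M$. Put
\[
k_j=\min\{2^j,\ k(r_{j-j_0})\},
\]
where the absolute constant $j_0$ will be specified below. The sequence $k_j$ is nondecreasing, and
\begin{equation}\label{diverge}
\sum_n\Big(\sum_{j\in I_n}\sqrt{k_j\delta_j}\Big)^2=\infty .
\end{equation}
This is clear if $k_j=2^j$ for infinitely many $j$, and otherwise it follows from Lemma~\ref{blocks}.

\medskip\noindent\emph{The bands of one block.}
Fix $n$, and write $I=I_n$, $J=J_n$, $J'=J_{n+1}$ and $N=2^J$. Put $\ell_J=k_J$, and $\ell_j=k_j-k_{j-1}$ for $J<j<J'$. For $j\in I$ define
\[
b_j=M+\min\Big\{\ell_j,\sqrt{\ell_j/(N\delta_j)}\Big\},\qquad B=\frac12\sum_{j\in I}b_j\delta_j .
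\]
Since $\ell_j\delta_j\leq1$ and $J'\leq2^{J/4}$, we have $M/(2N)\leq B\leq1/2$. The minimum in $b_j$ equals its second entry unless $\sqrt{\ell_j\delta_j}<N^{-1/2}$. Also
\[
\sqrt{k_j\delta_j}\leq\sum_{i=J}^j2^{-(j-i)/2}\sqrt{\ell_i\delta_i}.
\]
Therefore
\begin{equation}\label{extent}
2\sqrt N\,B\geq\sum_{j\in I}\sqrt{\ell_j\delta_j}-J'N^{-1/2}\geq\frac14\sum_{j\in I}\sqrt{k_j\delta_j}-2^{-J/4}.
\end{equation}

Let $Y:[0,B]\to[\delta_{J'},\delta_J]$ be the decreasing piecewise linear bijection that has slope $-1/b_j$ where $\delta_{j+1}<Y<\delta_j$. For $0\leq\xi\leq B-1/N$ put
\[
W(\xi)=\min\{Y(\xi)-Y(\xi+1/N),\ Y(\xi)/2\}.
\]
Both $Y$ and $W$ are $1/M$-Lipschitz. Let $a$ be the power of $2$ with $B/4<a\leq B/2$. Then $aN$ and $1/(2a)$ are positive integers. For $m=0,\dots,aN-1$, the $m$th \emph{band} is the set
\[
Y(\xi)-W(\xi)<y<Y(\xi),\qquad\text{where }\xi=m/N+\dist(x,2a\mathbb Z).
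\]
The bands of all blocks are disjoint, and each separates $0$ from $\partial\D$. Throughout a band, $Y(\xi)/2\leq y\leq Y(\xi)$.

The lines $x\in a\mathbb Z$ cut each band into $1/a$ pieces, and each piece is a tube. Indeed, on a piece $\xi$ runs from $m/N$ to $m/N+a$, and we define $\Theta$ by
\[
\tau=\int_{m/N}^{\xi}\frac{2\,d\xi'}{W(\xi')},\qquad y=Y(\xi)-\frac{1+\sigma}2W(\xi).
\]
Then $w=W/2$ has the required properties, and $\Lambda\geq4a/\delta_J=4aN\geq4$. We give this tube the parameter $\lambda=M\log(1/Y(m/N))$.

\medskip\noindent\emph{Admissibility.}
Since $W\leq Y/2$ and $|Y'|\leq1/M$, we have $\tau\geq M\log(Y(m/N)/Y(\xi))$. Hence $\tau+\lambda\geq M\log(1/Y(\xi))$. By \eqref{scale} and Lemma~\ref{tube}, $\Delta_U\lesssim Y(\xi)^{1+cM}$ on the rim. This gives \eqref{adm} if $cM\geq6$ and $J_0$ is large. The boundary of each tube has length less than $100$. The $n$th block has $2^{J_n}$ tubes, all in $\{|z|>r_{J_n}\}$. So the family of all tubes is admissible. Let $\T$ and $h$ be given by Proposition~\ref{realize}.

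\medskip\noindent\emph{Growth.}
Suppose that $\delta_{j+1}<Y(\xi)\leq\delta_j$. Either $W(\xi)=Y(\xi)/2$, or $Y$ stays above $\delta_{j+2}$ on $[\xi,\xi+1/N]$. Hence, with the convention $b_{J'}=0$,
\begin{equation}\label{width}
\frac1{W(\xi)}\leq\frac4{\delta_j}+N\max\{b_j,b_{j+1}\}\lesssim\delta_j^{-2}.
\end{equation}
These values of $\xi$ fill an interval of length $b_j\delta_j/2$. We have $b_i\leq M+\ell_i$ and $N\delta_ib_i^2\leq2M^2N\delta_i+2\ell_i$, and also $\sum_{i\in I}N\delta_i\leq2$. So the first inequality in \eqref{width} gives
\[
\tau\lesssim\sum_{i=J}^{j+1}\big(b_i+N\delta_ib_i^2\big)\lesssim k_{j+1}+j .
\]
Moreover $\lambda\lesssim j$. By \eqref{scale}, \eqref{width} and Lemma~\ref{tube}, a point $p$ of a front with $\delta(p)>\delta_{j+1}$ therefore satisfies $\log(1/\Delta_U(p))\lesssim k_{j+1}+j$.

The constant in the definition of $r^*$ is absolute. So there is an absolute constant $j_0$, independent of the sequence $(k_j)$, such that $r<r_{j+1}$ implies $r^*<r_{j+j_0}$. This is the $j_0$ that we use. For $r_j\leq r<r_{j+1}$ and $j$ large, (iii) gives
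\[
\log^+T(r,h)\lesssim k_{j+j_0}+j\leq k(r_j)+j\lesssim k(r).
\]

\medskip\noindent\emph{The cp type.}
Number the bands of all blocks by $i=1,2,\dots$, and let $q_i$ be the number of tubes in the $i$th band. One block contributes $Na^2\geq NB^2/16$ to $\sum1/q_i$. Hence $\sum1/q_i=\infty$, by \eqref{diverge} and \eqref{extent}. Put
\[
c_i=\frac{1/q_i}{1+\sum_{l\leq i}1/q_l}.
\]
By the Abel--Dini theorem, $\sum c_i=\infty$ and $\sum q_ic_i^2<\infty$.

Let $f_i$ equal $(Y(\xi)-y)/W(\xi)$ on the $i$th band, $0$ on its inner side, and $1$ on its outer side. Put $f=\sum c_if_i$. Then $f$ is locally Lipschitz, and $f(z)\to\infty$ as $|z|\to1$. Since $c_i\leq1$ and the bands are disjoint, \eqref{width} gives $|\nabla f(z)|\lesssim\delta(z)^{-2}$.

A large cell in the $i$th band has oscillation at most $c_i$. So the large cells contribute at most $\sum q_ic_i^2<\infty$ to $\sum_v\osc(f,C_v)^2$.

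A small cell on which $f$ is not constant meets the closure of some tube $U$. By (ii), it meets $\partial U$ or the rim of $U$. By \eqref{adm} and (ii), each of its points $z$ is then within distance $C\delta(z)^6$ of $\partial U$, and
\[
\osc(f,C_v)^2\lesssim\iint_{C_v}\delta(z)^{-4}\,dx\,dy .
\]
By \eqref{thin}, the small cells contribute $\lesssim\sum_j\delta_j^{-4}\delta_j^5<\infty$. Lemma~\ref{tests}(a) now shows that $\T$ is VEL-parabolic, and so $(\D,h)$ is cp parabolic. \qed

\end{document}
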